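\documentclass[12pt,a4paper]{article}

\usepackage{lmodern}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\newtheorem{corintro}[theointro]{Corollary}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Autgp}[1]{\mathbf{Aut}_{#1}}
\newcommand{\red}{\mathrm{red}}
\renewcommand{\phi}{\varphi}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textit{Step #1.}}\ }

\title{A descent proof of the completion theorem\\ in Albanese codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

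\begin{abstract}
Laurent showed that, over any field, a normal almost homogeneous variety of Albanese codimension $1$ has exactly one normal equivariant completion, and that this completion is projective and regular. We give a short proof, in which the completion is obtained by smooth descent from that of the generic fiber of the Albanese morphism. It requires neither linearized line bundles nor the structure theorems for algebraic groups. We also recover the classification of these varieties.
\end{abstract}

\section*{Introduction}

A variety on which an algebraic group acts with a dense orbit is called almost homogeneous. Such a variety usually has many normal equivariant completions, as the example of a two-dimensional torus shows. A normal curve, on the other hand, has only one. The almost homogeneous varieties which are fibered in curves over an abelian variety turn out to behave like curves in this respect.

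These varieties were studied by Bruno Laurent in \cite{LAU}. He defined the Albanese codimension of a variety $X$ as the difference between the dimension of $X$ and that of its Albanese variety, and he obtained the following result over an arbitrary field (see \cite[Th.~1]{LAU}).

\begin{theointro}[Laurent]\label{theo_completion}
Let $G$ be a smooth connected algebraic group and let $X$ be a normal almost homogeneous $G$-variety of Albanese codimension $1$. Up to isomorphism, there is exactly one normal equivariant completion $\overline{X}$ of $X$. It is regular and projective, and $\overline{X}\setminus X$ is a disjoint union of at most two homogeneous divisors.
\end{theointro}

Laurent's proof, the only one that we know of, goes through the general theory of actions of non-affine groups. A linearized relatively ample line bundle is constructed on $X$ by means of norms and of quotients by Frobenius kernels. The completion is then supplied by Michel Brion's extension of Sumihiro's embedding theorem \cite[Th.~2]{BRI_anv}. To describe the boundary, one compares the Albanese variety of the completion with that of the open orbit, which uses the main results of \cite{BRI_anv} again. One also needs the behavior of the Albanese variety under inseparable extensions, and the theorems of Chevalley and Rosenlicht on the structure of algebraic groups. Uniqueness and regularity are finally deduced from the homogeneity of the boundary divisors, following an idea of Dmitry Ahiezer \cite{AHI}. Other general existence theorems for equivariant completions can be found in \cite[Sect.~5.2]{BRI_structure} and \cite{BRI_models}, and the case of certain pseudo-abelian surfaces was noted in \cite[Rem.~3.4]{BRI_anv}.

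\bigskip
Our proof uses none of these results. It rests on two observations about the open orbit $U$, which is a family of curves over the Albanese torsor $Y$ of $X$.

First, by Zariski's Main Theorem, a family of curves has at most one normal completion whose boundary is finite over the base. A regular completion of this kind exists over a dense open subset $V$ of $Y$. By homogeneity it exists over the smooth cover $G\times V\to Y$, and by uniqueness it descends to $Y$. This yields existence, regularity, projectivity and the action of $G$ in one construction, which takes place over the ground field and needs no rational point.

Second, the isotropy groups of a faithful action are affine, so that no orbit in a variety with open orbit $U$ has dimension less than $\dim Y$. All the orbits other than $U$ are thus divisors, and an equivariant birational morphism has nothing to contract.

Several ingredients have well-known antecedents. Our completions are a variant of the good compactifications of relative curves of Andrei Suslin and Vladimir Voevodsky \cite[Sect.~3]{SV}. Building a variety from translates of an open piece goes back to Andr\'e Weil \cite{WEIL}. The affineness of isotropy groups is classical, and is applied in \cite{LAU} to the points of the open orbit; here it is applied to those of the boundary. As in \cite{AHI} and \cite{LAU}, uniqueness comes from the boundary being made of homogeneous divisors.

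\bigskip
The same preliminaries lead to the classification of the open orbits and of the acting groups (see \cite[Th.~3.4]{LAU}). Following Burt Totaro \cite{TOT}, a smooth connected algebraic group is called pseudo-abelian if it has no non-trivial smooth connected affine normal subgroup.

\begin{theointro}[Laurent]\label{theo_class}
Let $X$ be a variety of Albanese codimension $1$ on which a smooth connected algebraic group $G$ acts faithfully, with an open orbit $U$. Then the pair $(G,U)$ belongs to the following list, where $B$ denotes an abelian variety and $B_1$ a $B$-torsor.
\begin{enumerate}
\item\label{case_ext} $G$ is an extension of $B$ by a form of $\G_m$ or of $\G_a$, and $U$ is a $G$-torsor.
\item\label{case_pseudo} $G$ is pseudo-abelian, $G_{\kb}$ is an extension of an abelian variety by $\G_a$, and $U$ is a $G$-torsor.
\item\label{case_aff} $U=B_1\times\A^1$ and $G=B\times(\G_a\rtimes\G_m)$.
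\item\label{case_proj} $U=B_1\times C$ for a form $C$ of $\PP^1$, and $G=B\times\Autgp{C}=\Autgp{U}^\circ$.
\end{enumerate}
Conversely, for each pair in the list, the action is faithful and $U$ is homogeneous of Albanese codimension $1$.
\end{theointro}

This implies the two other results announced in the introduction of \cite{LAU}, namely Proposition~2 and Theorem~3 there.

\begin{corintro}[Laurent]\label{cor_torsor}
The smooth connected algebraic groups of Albanese codimension $1$ are those of cases \ref{case_ext} and \ref{case_pseudo}, and they are commutative. In the setting of Theorem \ref{theo_class}, some open subscheme of $X$ is a torsor under a subgroup of $G$ of this kind.
\end{corintro}

Section \ref{sect_prelim} collects elementary facts on orbits. Theorem \ref{theo_completion} is proved in Section \ref{sect_completion}, which contains the new construction. Section \ref{sect_class} treats the classification. There we keep Laurent's idea of letting the group act on a fiber of the Albanese morphism, but the center of $G$ replaces the Rosenlicht decomposition. We do not revisit the further results of \cite{LAU} on projective bundles and their automorphisms.

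\paragraph{Notations and conventions} The ground field $k$ is arbitrary, with algebraic closure $\kb$. Schemes are separated and of finite type over the field under consideration, and varieties are geometrically integral schemes. Base change is indicated by a subscript. Subgroups, kernels, centers and isotropy groups are taken in the sense of schemes, and an action is faithful if its kernel is trivial.

The letter $G$ always denotes a smooth connected algebraic group. A $G$-variety, or a $G$-stable prime divisor on it, is homogeneous if each of its irreducible components over $\kb$ is a single orbit. A $G$-variety is almost homogeneous if it has a homogeneous open subvariety, called the open orbit. An equivariant completion is an equivariant open immersion into a proper $G$-variety.

Besides the basic properties of quotients of algebraic groups, we use three classical facts.
\begin{itemize}
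\item \emph{Zariski's Main Theorem.} A quasi-finite birational morphism of integral schemes with normal target is an open immersion \cite[III, Cor.~4.4.9]{EGA}.
\item \emph{Descent.} Let $S\to Y$ be faithfully flat. Every descent datum on an $S$-scheme equipped with a relatively ample line bundle is effective \cite[6.1, Th.~7]{BLR}. Morphisms descend as well, and properness, finiteness, relative ampleness and being an open immersion can be checked over $S$ \cite[IV, 2.7]{EGA}.
\item \emph{Homogeneous varieties are smooth and quasi-projective.} Both properties can be checked over $\kb$, where the second one is due to Wei-Liang Chow \cite{CHOW}.
\end{itemize}

\section{Preliminaries on orbits}\label{sect_prelim}

Every variety $X$ has a morphism $a:X\to Y$ to a torsor under an abelian variety $A$, through which any morphism from $X$ to a torsor under an abelian variety factors uniquely (see \cite[App.~A]{WIT}). These are the Albanese morphism, torsor and variety of $X$. They are always formed over $k$: when we extend scalars, we merely take their base change.

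\begin{lemma}\label{lemma_phi}
If $X$ is almost homogeneous under $G$, then there is a surjective homomorphism $\phi:G\to A$ such that $a(gx)=\phi(g)+a(x)$. In particular $Y$ is homogeneous and $a$ is equivariant.
\end{lemma}

\begin{proof}
Let $U$ be the open orbit, and define $\delta:G\times U\to A$ by $\delta(g,u)=a(gu)-a(u)$. Over $\kb$, a morphism from a product of two smooth varieties to an abelian variety is a sum of morphisms defined on the factors (see \cite[II.1, Th.~2 and 3]{LANG}). Since $\delta(e,u)=0$, it follows that $\delta(g,u)=\phi(g)$ does not depend on $u$. The identity $\delta(gh,u)=\delta(g,hu)+\delta(h,u)$ shows that $\phi$ is a homomorphism, and the stated formula extends from $U$ to $X$ by density.

The composite $X\to Y\to Y/\phi(G)$ is $G$-invariant, hence constant. By uniqueness in the universal property, $Y\to Y/\phi(G)$ is constant, that is, $\phi(G)=A$.
\end{proof}

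The next lemma is well known (see \cite[Sect.~3.1]{BRI_structure}), and we recall its proof.

\begin{lemma}\label{lemma_fixed}
An algebraic group $H$ which acts faithfully on a variety $W$ and fixes a point $w\in W(k)$ is affine. Hence every homomorphism from $H$ to an abelian variety has finite image.
\end{lemma}

\begin{proof}
The kernels of the representations of $H$ in the spaces $\OO_{W,w}/\mathfrak{m}_w^i$ form a decreasing sequence, so they are equal to some subgroup $N$ for large $i$. At $w$, the ideal of the fixed point scheme $W^N$ is contained in $\bigcap_i\mathfrak{m}_w^i=0$. As $W$ is integral, we get $W^N=W$. Thus $N$ is trivial and $H$ is linear. Its image in an abelian variety is both affine and proper.
\end{proof}

For the rest of this section, $X$ has dimension $n$ and Albanese codimension $1$, and $G$ acts faithfully on $X$ with an open orbit $U$.

\begin{lemma}\label{lemma_boundary}
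Let $W$ be any $G$-variety with open orbit $U$, normal or not. Then every irreducible component of $(W\setminus U)_{\kb}$ is a single orbit, of dimension $n-1$.
\end{lemma}

\begin{proof}
We extend scalars to $\kb$. For every $w\in W(\kb)$, the image under $\phi$ of the isotropy group $G_w$ is finite by Lemma \ref{lemma_fixed}. So $\dim G_w\leq\dim\ker\phi$, and $\dim Gw\geq\dim A=n-1$. An irreducible component $E$ of $W\setminus U$ is $G$-stable and has dimension at most $n-1$. Every orbit in $E$ is therefore dense and open in $E$, so there is only one.
\end{proof}

\begin{lemma}\label{lemma_fiber}
Extend scalars to $\kb$ and set $L=(\ker\phi)^\circ_{\red}$. Let $u\in U(\kb)$ and $y=a(u)$. Then the orbit $C=Lu$ is a smooth curve, and the fiber $U_y$ is, as a set, a finite union of translates of $C$.
\end{lemma}

\begin{proof}
The fibers of $U\to Y$ over $\kb$-points are translates of each other, so they have dimension $1$. The group $(\ker\phi)(\kb)$ acts transitively on $U_y(\kb)$, and $L(\kb)$ is a normal subgroup of finite index in it.
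\end{proof}

\section{Equivariant completions}\label{sect_completion}

Let $S$ be a smooth scheme and let $U$ be an $S$-scheme. By a \emph{good completion} of $U\to S$ we mean a regular scheme $P$, proper over $S$ and containing $U$ as a dense open $S$-subscheme, such that $D=(P\setminus U)_{\red}$ is finite over $S$ and is a relatively ample divisor. This notion is preserved by smooth base change $S'\to S$.

\begin{lemma}\label{lemma_good}
If $P$ and $Q$ are good completions of $U\to S$, then the identity of $U$ extends to a unique $S$-isomorphism $P\to Q$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the reduced closure of the diagonal copy of $U$ in $P\times_S Q$. This copy is a graph, so it is closed in $U\times_S Q$ and in $P\times_S U$. Therefore
\begin{equation}\label{eq_graph}
\Gamma\setminus U\subseteq(P\setminus U)\times_S(Q\setminus U).
\end{equation}
The right-hand side is finite over $S$. Hence the projections from $\Gamma$ to $P$ and $Q$ are quasi-finite. They are also proper, and birational over each connected component, so they are isomorphisms by Zariski's Main Theorem. Uniqueness follows from the density of $U$.
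\end{proof}

\begin{proposition}\label{prop_existence}
Let $f:U\to Y$ be an equivariant morphism of homogeneous $G$-varieties, with $\dim U=\dim Y+1$. Assume that $Y$ is proper and $U$ is not. Then $f$ has a good completion $P$. It is a projective variety, the action of $G$ extends to it, and $P\to Y$ is equivariant.
\end{proposition}

\begin{proof}
Let $m,p:G\times Y\to Y$ be the action and the projection, both of which are smooth. The map $(g,u)\mapsto(g,f(u),gu)$ is an isomorphism
\begin{equation}\label{eq_transl}
p^*U=G\times U\xrightarrow{\ \sim\ }m^*U
\end{equation}
of schemes over $G\times Y$. For any non-empty open $V\subseteq Y$, the restriction of $m$ to $S=G\times V$ is smooth and surjective, and \eqref{eq_transl} identifies $U_S$ with $G\times U_V$. In particular $U_V\to V$ is not proper, since otherwise $f$ would be proper by descent.

\step{1} We find a good completion over some $V$. Choose an immersion of $U$ in $\PP^N$, and let $P'$ be the normalization of the closure of $U$ in $\PP^N\times Y$. The non-regular locus of $P'$ has dimension less than $\dim Y$, and $D'=(P'\setminus U)_{\red}$ has dimension at most $\dim Y$. So there is a non-empty open $V\subseteq Y$ such that $P'_V$ is regular and every component of $D'_V$ is finite and surjective over $V$. The divisor $D'_V$ is non-empty, because $U_V\to V$ is not proper. It is thus ample on the generic fiber of $P'_V\to V$, which is integral, projective and one-dimensional. After shrinking $V$, it is relatively ample (see \cite[III, Th.~4.7.1]{EGA}).

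\step{2} We descend along $m:S=G\times V\to Y$. By \eqref{eq_transl}, the scheme $G\times P'_V$ is a good completion of $U_S\to S$. Its two pullbacks to $S\times_Y S$ are good completions of $U_{S\times_Y S}$, so Lemma \ref{lemma_good} provides an isomorphism between them. The cocycle condition holds by the uniqueness in that lemma. This isomorphism preserves the reduced boundary, so it gives a descent datum on the pair formed by $G\times P'_V$ and the relatively ample line bundle $\OO(G\times D'_V)$.

We obtain a proper $Y$-scheme $P$ and an open immersion $U\to P$, which become $U_S\subseteq G\times P'_V$ over $S$. Since $P_S\to P$ is smooth and surjective, $P$ is regular, $U$ is dense in it, and its reduced boundary pulls back to $G\times D'_V$. Thus $P$ is a good completion of $f$. It is a variety because it is reduced and contains the variety $U$ as a dense open subscheme. It is projective because $Y$ is projective and the boundary is relatively ample.

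\step{3} We extend the action. By Lemma \ref{lemma_good} over the base $G\times Y$, the isomorphism \eqref{eq_transl} extends to an isomorphism $G\times P=p^*P\to m^*P$. Composing with the projection to $P$, we get a morphism $G\times P\to P$ which extends the action on $U$. The axioms of an action and the equivariance of $P\to Y$ hold by density.
\end{proof}

We come to Theorem \ref{theo_completion}, in a form which describes all the normal varieties with a given open orbit.

\begin{theorem}\label{theo_main}
Let $X$ be an almost homogeneous $G$-variety of Albanese codimension $1$, with open orbit $U$. Then $U$ has a regular projective equivariant completion $P$ with the following properties.
\begin{enumerate}
\item For every normal $G$-variety $W$ with open orbit $U$, the identity of $U$ extends to an equivariant open immersion $W\to P$.
\item The boundary $P\setminus U$ is a disjoint union of at most two homogeneous divisors.
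\end{enumerate}
\end{theorem}

\begin{proof}
The kernel of the action on $U$ acts trivially on every $G$-variety in which $U$ is dense, so we may assume that the action is faithful. If $U$ is proper, then it is smooth and projective, every $W$ equals $U$, and we take $P=U$. Otherwise, Lemma \ref{lemma_phi} allows us to apply Proposition \ref{prop_existence} to $a:U\to Y$. Let $P$ be the resulting completion, and set $n=\dim X$.

\medskip
1. Let $\Gamma$ be the reduced closure of the diagonal copy of $U$ in $W\times P$. This is a $G$-variety with open orbit $U$. As in \eqref{eq_graph}, the two projections send $\Gamma\setminus U$ to $W\setminus U$ and $P\setminus U$. Over $\kb$, these three sets are finite unions of orbits of dimension $n-1$, by Lemma \ref{lemma_boundary}. An equivariant morphism between orbits of the same dimension has finite fibers. Hence both projections are quasi-finite, and they are open immersions by Zariski's Main Theorem. As $\Gamma\to W$ is proper, we get $W\simeq\Gamma\subseteq P$.

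\medskip
2. By Lemma \ref{lemma_boundary}, the irreducible components of $P\setminus U$ are disjoint homogeneous divisors. To bound their number we extend scalars to $\kb$, and we take $y$ and $C$ as in Lemma \ref{lemma_fiber}. The fiber $P_y$ has no isolated point, since $P$ is irreducible of dimension $\dim Y+1$. As $P_y\setminus U_y$ is finite, $U_y$ is dense in $P_y$. So $P_y$ is a union of translates of the closure $\overline{C}$ of $C$ in $P$. Every orbit in $P\setminus U$ maps onto $Y$, hence meets $P_y$, hence meets $\overline{C}\setminus C$.

It remains to see that the smooth completion of $C$, which maps onto $\overline{C}$, has at most two points outside $C$. A smooth projective curve has only finitely many automorphisms preserving a given finite set of at least three points. But $C$ is homogeneous, so it has infinitely many automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_completion}]
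Taking $W=X$ in Theorem \ref{theo_main}, we see that $P$ is a regular projective equivariant completion of $X$. The closed $G$-stable subset $P\setminus X$ is the union of some of the homogeneous divisors of $P\setminus U$. If $W$ is another normal equivariant completion of $X$, then the open immersion $W\to P$ is proper, so it is an isomorphism. It is the identity on $U$, and therefore on $X$.
\end{proof}

\section{Classification of the open orbits}\label{sect_class}

In this section we also use Grothendieck's theorem that $G$ contains a torus $T$ such that $T_{\kb}$ is a maximal torus of $G_{\kb}$ (see \cite[Exp.~XIV, Th.~1.1]{SGA3}). We fix such a torus.

\begin{proof}[Proof of Theorem \ref{theo_class}]
Set $n=\dim U$, and let $\phi$, $L$, $u$ and $C$ be as in Section \ref{sect_prelim}. A normal subgroup of $G_{\kb}$ which fixes $u$ acts trivially on $U_{\kb}$, so it is trivial.

\step{1} Assume that $G$ is commutative. Then the isotropy group of $u$ is trivial, so $U$ is a $G$-torsor and $\dim L=1$. The quotient $G_{\kb}/L$ is finite over $A_{\kb}$, hence is an abelian variety. If $L$ were an elliptic curve, then $G$ would be an abelian variety and $X=U$ would have Albanese codimension $0$. Thus $L$ is $\G_m$ or $\G_a$.

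Any non-trivial smooth connected affine subgroup $N$ of $G$ lies in $\ker\phi$, so it satisfies $N_{\kb}=L$. If there is such an $N$, we are in case \ref{case_ext}. Otherwise $G$ is pseudo-abelian and $T$ is trivial, so $L=\G_a$ and we are in case \ref{case_pseudo}.

\step{2} Assume that $G$ is not commutative, and let $Z$ be its center. In this step we extend scalars to $\kb$. The group $G/Z$ acts faithfully on $G$ by conjugation and fixes $e$. By Lemma \ref{lemma_fixed}, its quotient $A/\phi(Z)$ is trivial. Hence $Z\cdot L$ has finite index in $G$, and $G=Z\cdot L$. It follows that $L$ is not commutative, and that $U$ is covered by the curves $zC$ with $z\in Z(\kb)$. The kernel of the action of $L$ on $C$ acts trivially on each of these curves. Its fixed point scheme is then the whole of the reduced scheme $U$. So $L$ acts faithfully on $C$.

This action extends to the smooth completion of $C$ (if $C$ is not proper, apply Proposition \ref{prop_existence} with $Y$ a point). The completion is $\PP^1$, because in positive genus the connected automorphism group is commutative. A non-commutative smooth connected subgroup of $\PGL_2$ is a Borel subgroup or the whole group. Therefore
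\[(L,C)\simeq(\G_a\rtimes\G_m,\A^1)\quad\text{or}\quad(L,C)\simeq(\PGL_2,\PP^1).\]
In both cases $L$ has trivial center, so $G=Z\times L$. Then $Z$ is smooth, connected and finite over $A$, so it is an abelian variety. Moreover $L_u$, which is a maximal torus in the first case and a Borel subgroup in the second, is its own scheme-theoretic normalizer in $L$. Since $G_u$ normalizes $L_u=G_u\cap L$, we get $G_u=(G_u\cap Z)\times L_u=L_u$. Thus $U\simeq Z\times C$.

\step{3} We return to $k$, still assuming that $G$ is not commutative. By Step 2, $L$ is the base change of the product of $T$ and the derived subgroup of $G$. We denote this $k$-subgroup by $L$ again, so that $G=Z\times L$. Over a finite Galois extension $U$ has a rational point, and the quotients $U/L$ and $U/Z$ exist as coset spaces. Being quasi-projective, they descend to $k$. We set $B=Z$, $B_1=U/L$, and now write $C$ for $U/Z$. By Step 2, $B_1$ is a $B$-torsor and the equivariant morphism $U\to B_1\times C$ is an isomorphism.

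If $C_{\kb}\simeq\PP^1$, then $L\to\Autgp{C}$ is an isomorphism, as it is one over $\kb$. The Lie algebra of $\Autgp{U}$ is the space of vector fields on $B_1\times C$, which has dimension $\dim B+3=\dim G$. So $G=\Autgp{U}^\circ$, and we are in case \ref{case_proj}.

If $C_{\kb}\simeq\A^1$, then $\OO(C_{\kb})=\kb[t]$, where $T_{\kb}\simeq\G_m$ scales $t$ faithfully. Hence the fixed point scheme $C^T$ is a $k$-rational point, and the action on the cotangent line at this point is an isomorphism $T\simeq\G_m$. The subspace of weight $1$ in $\OO(C)$ is a line, since it becomes $\kb t$ over $\kb$, and any generator gives an isomorphism $C\simeq\A^1$. The action of $L$ now defines a homomorphism $L\to\G_a\rtimes\G_m$, which is an isomorphism as it is one over $\kb$. This is case \ref{case_aff}.

\step{4} Conversely, let $(G,U)$ be in the list. The action is clearly faithful and transitive. The group $G_{\kb}$ is an extension of an abelian variety of dimension $n-1$ by an affine group. By Lemma \ref{lemma_phi}, the Albanese variety of $U$ has dimension at most $n-1$. For the reverse inequality, it is enough to map $U$ onto a torsor under an abelian variety of dimension $n-1$. In cases \ref{case_aff} and \ref{case_proj} we use $B_1$, and in case \ref{case_ext} we push the torsor $U$ forward along $G\to B$.

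In case \ref{case_pseudo}, the subgroup $\G_a$ is the largest smooth connected affine subgroup of $G_{\kb}$, so it descends to the perfect closure of $k$. It does not descend to $k$, so $k$ has characteristic $p>0$, and the subgroup is defined over $k^{1/p^r}$ for some $r$. Identifying this field with $k$ by the $p^r$-th power map, we see that the Frobenius twist $G^{(p^r)}$ has an abelian variety of dimension $n-1$ as a quotient. The same holds for $G$, because the relative Frobenius homomorphism $G\to G^{(p^r)}$ is surjective. We conclude as in case \ref{case_ext}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_torsor}]
Let a group $G$ of Albanese codimension $1$ act on itself by translations. The isotropy groups are trivial, which rules out the situation of Step 2 above. So $G$ is commutative, and Step 1 places it in case \ref{case_ext} or \ref{case_pseudo}. The converse is given by Step 4.

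For the last assertion, in cases \ref{case_ext} and \ref{case_pseudo} we take the $G$-torsor $U$. In the other two cases, write $U=B_1\times C$, where $C$ is $\A^1$ or a form of $\PP^1$. Then $T$ is a form of $\G_m$, and the open subscheme $B_1\times(C\setminus C^T)$ is a torsor under $B\times T$, as one checks over $\kb$. This subgroup belongs to case \ref{case_ext}.
\end{proof}

\end{document}
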